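\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\ve}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp curvature estimates]{Sharp curvature estimates for a class of degenerate Hessian type equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the curvature estimate of Chu and Jiao for $\sigma_k(\lambda(Hg-h))=f(X,\nu)$ requires no positive lower bound for $f$. It holds whenever $f$ is the product of a nonnegative $C^{1,1}$ function and a positive Dini continuous function. For $k=n$, the regularity of neither factor can be lowered.
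\end{abstract}

\maketitle

\section{Introduction}
Let $M\subset\mathbb R^{n+1}$, $n\ge2$, be a closed hypersurface with outer unit normal $\nu$, metric $g$, second fundamental form $h$, principal curvatures $\kappa_1\ge\dots\ge\kappa_n$ and mean curvature $H=\sum\kappa_i$. The tensor $\eta=Hg-h$ has eigenvalues $\lambda_i=H-\kappa_i$. We study the equation
\begin{equation}\label{eq}
\sigma_k(\lambda(\eta))=f(X,\nu(X)),\qquad X\in M,
\end{equation}
where $\sigma_k$ is the elementary symmetric polynomial of degree $k$, $1\le k\le n$.

\begin{definition}
A $C^2$ hypersurface $M$ is $(\eta,k)$-convex if $\lambda(\eta)$ lies everywhere in $\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}$. It is star-shaped if $M=\{\phi=1\}$ for a positive $1$-homogeneous function $\phi\in C^2(\mathbb R^{n+1}\setminus\{0\})$. In that case we put $\|M\|_{C^1}=\|\log\phi\|_{C^1(\mathbb S^n)}$.
\end{definition}

For such solutions, Chu-Jiao \cite{CJ} bounded the principal curvatures in terms of $n$, $k$, $\|M\|_{C^1}$, $\|f\|_{C^2}$ and $\inf f$. Our main result removes $\inf f$ from this list and at the same time lowers the regularity of $f$. By a modulus we mean a continuous, concave, increasing function $\omega$ with $\omega(0)=0$. It is Dini if $\int_0^1\omega(r)\,dr/r<\infty$. We write $\|w\|_{C^\omega}=\sup|w|+\sup_{Z\ne Z'}|w(Z)-w(Z')|/\omega(|Z-Z'|)$.

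\begin{theorem}\label{main}
Let $\omega_0$ be a Dini modulus, and let
\[
f=q\,e^{w},\qquad 0\le q\in C^{1,1}(\mathbb R^{n+1}\times\mathbb S^n),\qquad w\in C^{\omega_0}(\mathbb R^{n+1}\times\mathbb S^n).
\]
Then every closed star-shaped $(\eta,k)$-convex solution of \eqref{eq} satisfies
\[
\max_{X\in M,\ 1\le i\le n}|\kappa_i(X)|\le C,
\]
where $C$ depends only on $n$, $k$, $\omega_0$, $\|M\|_{C^1}$, $\|q\|_{C^{1,1}}$ and $\|w\|_{C^{\omega_0}}$.
\end{theorem}

In particular, for $f\ge0$ the curvature is controlled by $n$, $k$, $\|M\|_{C^1}$ and $\|f\|_{C^{1,1}}$ alone. The proof uses the continuity of $w$ only along curves in the unit normal bundle of $M$, so the choice $q=1$ also recovers the estimate of \cite{CJ} when $f$ is defined only near that bundle. For $k<n$ the operator is uniformly elliptic, and the main content of the theorem is the case $k=n$. There both hypotheses are optimal.

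\begin{theorem}\label{sharp}
Let $\omega$ be a modulus. In each case below there is a sequence of smooth closed star-shaped $(\eta,k)$-convex solutions of \eqref{eq}, with right hand sides $f=f(X)\ge0$, along which $\|M\|_{C^1}$ and the indicated norm stay bounded while $\max\kappa_1\to\infty$.
\begin{enumerate}
\item[(a)] $k=n$, $\omega(r)/r\to\infty$ as $r\to0$, and the norm is $\|f\|_{C^0}+\|Df\|_{C^\omega}$.
\item[(b)] $1\le k\le n$, $\omega$ is not Dini, and the norm is $\|\log f\|_{C^\omega}$.
\end{enumerate}
\end{theorem}

Equation \eqref{eq} is a relative of $\sigma_k(\kappa)=f(X,\nu)$. For positive $f\in C^2$, curvature estimates for the latter are due to Caffarelli-Nirenberg-Spruck \cite{CNS} when $f=f(X)$, to Guan-Ren-Wang \cite{GRW} when $k=2$ or $M$ is convex, and to Yan \cite{Yan} when $2k\ge n$ (see also Yang \cite{Yang}). Ren-Wang-Yin \cite{RWY} treated the corresponding Hessian equation for all $k$.

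When $f$ may vanish, the standard hypothesis for an operator of degree $k$ is $f^{1/(k-1)}\in C^{1,1}$. It suffices for the Monge-Amp\`ere and $k$-Hessian equations \cite{GTW,JWYY}, and for these the exponent is optimal \cite{Wang,DPZ}. The closest earlier results on \eqref{eq} that we know use the same hypothesis. They concern the Dirichlet problem for graphs, and are due to Jiao-Sun \cite{JS} for $k=n$ and Chen-Tu-Xiang \cite{CTX} for $2\le k<n$. Theorem \ref{main} shows that on closed hypersurfaces the exponent $1/(k-1)$ can be replaced by $1$. Boundary estimates are not considered here. For positive Dini right hand sides, Hung-Liu-Trudinger \cite{HLT} recently proved interior estimates for the quadratic Hessian and Monge-Amp\`ere equations by a three-point maximum principle.

We record two further results. For $I\subset\{1,\dots,n\}$ put $\kappa_I=\sum_{i\in I}\kappa_i$, and call $M$ $p$-convex if $\kappa_I>0$ whenever $|I|=p$. Dong \cite{Dong} proved the curvature estimate for $\prod_{|I|=p}\kappa_I=f(X,\nu)$ with $p\ge n/2$ and positive $f\in C^2$. The case $p=n-1$ is \eqref{eq} with $k=n$.

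\begin{theorem}\label{pconvex}
Let $n/2<p<n$ and $m=\binom{n-1}{p}$. The estimate of Theorem \ref{main}, with $p$ in place of $k$, holds for closed star-shaped $p$-convex solutions of $\prod_{|I|=p}\kappa_I=q^me^w$.
\end{theorem}

For existence we use the usual barrier and monotonicity conditions. With $c_k=\binom nk(n-1)^k$ and some $r_1<1<r_2$, they read
\begin{equation}\label{barrier}
\begin{gathered}
r_1^kf(r_1x,x)\ge c_k\ge r_2^kf(r_2x,x),\\
r\mapsto r^kf(rx,\nu)\ \text{ is nonincreasing on }[r_1,r_2],
\end{gathered}
\qquad x,\nu\in\mathbb S^n.
\end{equation}

\begin{theorem}\label{exist}
Let $0\le f\in C^2((\mathbb R^{n+1}\setminus\{0\})\times\mathbb S^n)$ satisfy \eqref{barrier}, and let $f^{1/k}$ be locally Lipschitz. Then there is a $C^{1,1}$ radial graph over $\mathbb S^n$ in $\{r_1\le|X|\le r_2\}$ on which $\lambda(\eta)\in\overline\Gamma_k$ and \eqref{eq} hold almost everywhere.
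\end{theorem}

The proof of Theorem \ref{main} never differentiates \eqref{eq}, and has three steps. First we show that $M$ is nearly flat at the scale $1/\max\kappa_1$. For this we solve a penalized equation, an idea modelled on Berman \cite{Berman}. Next we apply the maximum principle to a function of three points. This device comes from Korevaar \cite{Kor}, Ishii-Lions \cite{IL} and, for Dini data, \cite{HLT}, and our basic weight imitates the test function of \cite{CJ}. For $k=n\ge3$, the good terms obtained in this way suffice unless $\kappa_2$ is very close to $\kappa_1$. The last step deals with that case. We add to the weight one term for each dyadic scale, which detects the difference between $D^2\phi$ and its mollification. When $\kappa_2$ is close to $\kappa_1$, this difference is large at a suitable scale.

\section{Preliminaries}
We write all our equations as $F(h)=f$, where $F$ is a homogeneous polynomial of degree $d$ with admissible cone $\Gamma$. There are three cases.
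\begin{itemize}
\item[I.] $F=\sigma_k(\lambda(\eta))$ with $k<n$, and $f=qe^w$.
\item[II.] $F=\prod_{|I|=p}\kappa_I$ with $n/2<p<n$, and $f=q^me^w$. This includes $k=n\ge3$, where $m=1$.
\item[III.] $n=k=2$, $F=\kappa_1\kappa_2$ and $f=qe^w$. Here we put $m=1$.
\end{itemize}
The function $G=F^{1/d}$ is concave, $1$-homogeneous and orthogonally invariant on $\Gamma$. Put $L^{ij}=\partial\log F/\partial h_{ij}$, $\cT=\sum L^{ii}$ and $L\cdot B=L^{ij}B_{ij}$. Then $L$ is positive definite, and concavity gives
\begin{equation}\label{conc}
L\cdot h=d,\qquad L\cdot B\ge d\,\frac{G(B)}{G(h)}\quad(B\in\Gamma),\qquad G\cT\ge c.
\end{equation}
Positive constants $c,C$, and those implicit in $O(\cdot)$ and $\asymp$, depend only on the data in the theorems.

\begin{lemma}\label{alg}
Let $h\in\Gamma$ be diagonal. In Case I, $L^{ii}\ge c\cT$ for all $i$. In Case II, put $l=n-p+1$, $S=\kappa_1+\kappa_{l+1}+\dots+\kappa_n$ and $\beta=p/(n-p)\in(1,n)$. Then
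\begin{equation}\label{algII}
L^{ii}\ge\frac1S,\qquad L^{ll}\ge c\cT,\qquad \kappa_1-\kappa_l\le S\le p\kappa_1,\qquad F^{-1/m}\le\cT S^{-\beta}.
\end{equation}
If $F\le C$, then with $\bar\beta=2$ in Case I and $\bar\beta=\min(2,\beta)$ in Case II,
\begin{equation}\label{growth}
G\sum_iL^{ii}(1+\kappa_i^2)\ge c\kappa_1^{\bar\beta}.
\end{equation}
\end{lemma}

\begin{proof}
By \cite{LT}, if $\lambda\in\Gamma_k$ then $\partial\sigma_k/\partial\lambda_j\ge c\sigma_{k-1}(\lambda)$ for each of the $n-k+1$ smallest entries $\lambda_j$. In Case I there are at least two of these, and $FL^{ii}=\sum_{j\ne i}\partial\sigma_k/\partial\lambda_j$. This proves the first claim.

In Case II, $L^{ii}=\sum_{I\ni i}1/\kappa_I$. Every index occurs in a sum $\kappa_I\le S$. The smallest sum is $S_0=\kappa_l+\dots+\kappa_n>0$, and the smallest one containing $\kappa_1$ is $S$. Hence $L^{ll}\ge1/S_0\ge c\cT$, $\kappa_1-\kappa_l=S-S_0$, and $F\ge S_0^mS^{d-m}=(S_0S^\beta)^m$. This gives \eqref{algII}.

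Inequality \eqref{growth} follows from $G\cT\ge c$ if $\kappa_1\le1$, in Case I, and in Case II when $\kappa_l\ge\kappa_1/2$. Otherwise $S\ge\kappa_1/2$, and $G\cT\ge F^{1/d-1/m}S^\beta\ge c\kappa_1^\beta$.
\end{proof}

Let $u=\ip X\nu$ and $\Lambda=\max_M\kappa_1$. For $X\ne0$ put $\hat X=X/\phi(X)\in M$. The level sets of $\phi$ are dilates of $M$, so
\begin{equation}\label{gauge}
D\phi(X)=\frac{\nu}{u}(\hat X),\qquad D^2\phi(X)X=0,\qquad
D^2\phi(X)\big|_{T_{\hat X}M}=\frac{|D\phi(X)|}{\phi(X)}\,h_{\hat X}.
\end{equation}
Since $H>0$, we have $|D\phi|\asymp1$ and $|D^2\phi|\le C\Lambda$ on $\{1/2\le\phi\le2\}$.

We use the following existence theorem, which is \cite[Theorem 1.3]{CJ} for \eqref{eq} and is proved in \cite{Dong} for Case II (see also \cite{CNS}).

\begin{theorem}\label{known}
If $f\in C^2$ is positive and satisfies \eqref{barrier} with $d$ and $F(I)$ in place of $k$ and $c_k$, then $F(h)=f$ has a closed star-shaped admissible $C^3$ solution in $\{r_1\le|X|\le r_2\}$.
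\end{theorem}

\section{Curvature estimate}
We prove Theorems \ref{main} and \ref{pconvex} by contradiction. Suppose that $\Lambda\to\infty$ along a sequence of solutions with uniformly bounded data. We omit the index of the sequence, take $\Lambda$ as large as needed, and write $o(1)$ for quantities tending to zero along the sequence.

\begin{lemma}\label{flat}
We have
\[
\ve_\Lambda:=\sup\{|D\phi(X)-D\phi(X')|:\ X\in M,\ |X-X'|\le1/\Lambda\}=o(1).
\]
\end{lemma}

\begin{proof}
We use only $0<F(h)\le C$, so by approximation in $C^2$ we may assume that $\phi$ is smooth. If $k=1$, the lemma follows from the $C^{1,\alpha}$ estimate for quasilinear equations \cite[Chapter 13]{GT}.

In Case III, any subsequential limit of the convex surfaces $M$ has Gauss curvature measure at most $C$ times its area measure. A closed convex surface in $\mathbb R^3$ with this property is $C^1$, by Alexandrov's theorem \cite{Al}. The gradients of the convex functions $\phi$ therefore subconverge locally uniformly away from $0$, which proves the lemma.

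In the remaining cases $|h|\le CH$ on $\Gamma$. Put $T=\Lambda^{(1+\bar\beta)/2}$, $\delta=\frac12\min_MG$, and
\[
\Theta(y)=y+\sqrt{y^2+\delta^2},\qquad \Xi(\phi)=\phi^{-2}\,\Theta(T(1-\phi)).
\]
The function $\Xi$ is positive and convex, and $\phi\Xi'\le-2\Xi$. Along each ray, $|X|\Xi(\phi)$ decreases from $\infty$ to $0$. By Theorem \ref{known} and Schauder theory, there is a smooth star-shaped admissible $\tilde M$ solving $G(h)=\Xi(\phi)$. In the rest of this proof, geometric quantities refer to $\tilde M$.

Compare $\tilde M$ with the level sets of $\phi$ at the extrema of $\phi|_{\tilde M}$. We get $\Theta\ge2\delta\phi$ at the maximum and $\Theta\le C\phi$ at the minimum. Hence
\begin{equation}\label{close}
1-C/T\le\phi\le1,\qquad\Xi\le C,\qquad|\Xi'|\le CT\qquad\text{on }\tilde M.
\end{equation}
Let $G^{ij}=GL^{ij}/d$ and $\mathcal L=G^{ij}\nabla_{ij}+G^{ii}\kappa_i^2+\Xi'\phi_\nu$. Recall the identities
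\[
u_{ij}=\ip{X}{\nabla h_{ij}}+h_{ij}-u(h^2)_{ij},\qquad H_{ij}=\Delta h_{ij}+|h|^2h_{ij}-H(h^2)_{ij}.
\]
Together with the concavity of $G$, the convexity of $\Xi$ and \eqref{growth}, they give
\[
\mathcal Lu=\phi\Xi'+\Xi\le\tfrac12\phi\Xi'<0,\qquad \mathcal LH\ge-CT\Lambda,\qquad \mathcal L|X|^2\ge cH^{\bar\beta}-CT.
\]
At the minimum of $u$, the first inequality implies $u\phi_\nu\ge\phi/2$. So $u\ge c$. Fix $c_1>0$ with $u-c_1|X|^2\ge c$, and let $R=\max H/(u-c_1|X|^2)$. Where this maximum is attained,
\[
0\ge\mathcal L\big(H-R(u-c_1|X|^2)\big)\ge-CT\Lambda+R\,(cR^{\bar\beta}-CT).
\]
Since $T=o(\Lambda^{\bar\beta})$, we get $R=o(\Lambda)$. Thus the defining function $\tilde\phi$ of $\tilde M$ satisfies $|D^2\tilde\phi|=o(\Lambda)$ near $M$. Also $|\phi-\tilde\phi|\le C/T$ there, by \eqref{close}. Interpolation gives $|D\phi-D\tilde\phi|\le C(\Lambda/T)^{1/2}=o(1)$, and the lemma follows.
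\end{proof}

We now define the test function. Replacing $\omega_0(r)$ by $\int_1^2\omega_0(r\sigma)\,d\sigma$, we may assume $\omega_0\in C^1(0,\infty)$. Put $\alpha=1/(100n)$, $\theta_0=\ve_\Lambda^{1/2}+\Lambda^{-1}$, $K=\Lambda/(8\max_Mu)$, and
\[
\omega(\theta)=A\omega_0(\theta)+\theta^\alpha,\qquad \psi(\theta)=\int_0^\theta\omega(\sigma)\frac{d\sigma}\sigma,\qquad\Psi(r)=Kr^2(1-\psi(\Lambda r)).
\]
Here $A\to\infty$ so slowly that $\psi(\theta_0)\to0$. By concavity, $0\le\theta\omega'\le\omega\le\psi$. So, uniformly for $0<\theta=\Lambda r\le\theta_0$,
\begin{equation}\label{Psi}
\begin{gathered}
2\Psi/r^2,\ \Psi'/r,\ \Psi''=(2+o(1))K,\qquad 2\Psi-r\Psi'=Kr^2\omega(\theta),\\
\omega_0(C\theta)+\theta^{1/n}=o(\omega(\theta)).
\end{gathered}
\end{equation}
For $x,y\in M$ with $r=|x-y|\le\theta_0/\Lambda$, and $t\in[0,1]$, write
\[
\theta=\Lambda r,\qquad\tau=t(1-t),\qquad s=\tau\Psi(r),\qquad Y=(1-t)x+ty.
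\]

Until further notice we are in Case I or II. Let $\chi$ be a smooth radial mollifier which is positive exactly on the unit ball. For $i\ge0$ put $\rho_i=2^{-i}\Lambda^{-20}$, $\chi_i=\rho_i^{-n-1}\chi(\cdot/\rho_i)$ and $\phi_i=\phi*\chi_i$. Note that $\Lambda\le\rho_i^{-1/20}$. Let $\mathbf a=(a_0,\dots,a_j)$ consist of vectors in $\mathbb R^{n+1}$ with $|a_0|\le1$ and $|a_i|\le\rho_i^{2/3}$ for $i\ge1$, and put $a=\sum a_i$. For $z$ near $M$ define
\begin{align*}
V_i&=\ip{a_i}{D\phi_i(z)}+\tfrac12\rho_i^{1/4}|a_i|^2-\rho_i^{-1/2}(\phi_{i-1}-\phi)(z)+\rho_i^{1/2},\\
W_j(z,\mathbf a)&=1-\ve|z|^2+\frac{|a_0|^2}{2b}+\sum_{i=1}^jV_i.
\end{align*}
The small constants $0<\ve\ll b\ll1$ depend only on the data. The constants $c,C$ are independent of $b$, $\ve$ and $j$, and all $o(1)$ terms are uniform in $j$. Since $|\phi_i-\phi|\le C\Lambda\rho_i^2$ and $|D\phi_i-D\phi|\le C\Lambda\rho_i$, we have
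\begin{equation}\label{Wbounds}
V_i=(1+o(1))\rho_i^{1/2},\qquad|D_zW_j|\le C\ve,\qquad|D_z^2V_i|\le C\Lambda\rho_i^{-1/2}.
\end{equation}
The test function is
\[
\cD_j(x,y,t,\mathbf a)=1-\phi(z)-sW_j(z,\mathbf a),\qquad z=Y-sa.
\]
Let $\delta_j$ be its maximum, and put $N=D\phi(z)+sD_zW_j$.

\begin{lemma}\label{max}
For some $j\ge0$, the maximum $\delta_j$ is attained at an interior point with $x\ne y$, at which $0<\delta_j\le Cs$ and $\theta\ge\rho_j^3$. If $j\ge1$, then also $\delta_j\le64\rho_j^6$ and $s\le\rho_j^5$.
\end{lemma}

\begin{proof}
Suppose that $\delta_j\le\rho_j^6$ for all $j$. Taking $\mathbf a=0$ and $j\to\infty$ gives $1-\phi(Y)\le2s$. With $t=1/2$ and $y\to x$, this implies $\kappa_1\le4Ku\le\Lambda/2$ on $M$, which is false. So there is a first $j$ with $\delta_j>\rho_j^6$.

For small $b$ and $\ve$ we have $W_j-C|a|\ge1/2$. Therefore
\begin{equation}\label{Dupper}
\cD_j\le1-\phi(Y)-s/2,\qquad 1-\phi(Y)\le\min\{Cs,\ 2\ve_\Lambda\tau r\}.
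\end{equation}
At a maximum point it follows that $\rho_j^6<\delta_j\le Cs\le\theta^2$. In particular $r>0$ and $0<t<1$. Also $\theta<\theta_0$, because $s\asymp\tau\theta r$ and $\ve_\Lambda=o(\theta_0)$.

Let $j\ge1$. Deleting $a_j$ moves $z$ by at most $s\rho_j^{2/3}$, so \eqref{Wbounds} gives $\cD_j\le\cD_{j-1}-\frac12s\rho_j^{1/2}$. As $\delta_{j-1}\le64\rho_j^6$, the last two assertions follow.

Finally, $D_{a_0}\cD_j=s(N-a_0/b)$, and $D_{a_i}\cD_j=s(N-D\phi_i-\rho_i^{1/4}a_i)$ for $1\le i\le j$. At the maximum point, $|N|\le C<1/b$ and $|N-D\phi_i|\le C\Lambda\rho_i<\rho_i^{11/12}$. Hence no $a_i$ lies on the boundary of its ball.
\end{proof}

We fix this $j$ and this point, and write $W=W_j$ and $\omega=\omega(\theta)$. By Lemma \ref{max} and \eqref{Wbounds},
\begin{equation}\label{small}
s\Lambda\sum_{i=1}^j\rho_i^{-1/2}\le C\theta,\qquad s|D_z^2W|\le C\theta,\qquad\phi(z)=1+O(s).
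\end{equation}
Put
\[
e=\frac{y-x}r,\qquad v=W-\ip Na,\qquad\mu=v\Psi'(r),\qquad\bar\mu=\frac\mu{|N|}.
\]
Since $a_0=bN$, we have $1/2\le v\le2$. Thus $\mu\asymp\theta$ and $\tau\mu^2\asymp\Lambda s$. Below we move $x,y$ along curves in $M$ and move $t,\mathbf a$ linearly. Dots denote derivatives along such a variation.

\begin{lemma}\label{var}
The vectors $N_x=N-t\mu e$ and $N_y=N+(1-t)\mu e$ are outer normals of $M$ at $x$ and $y$, and $\ip Ne=O(\theta)$. For every variation,
\begin{equation}\label{master}
\begin{split}
&(1-t)|N_x|h_x(\dot x,\dot x)+t|N_y|h_y(\dot y,\dot y)\\
&\qquad\le D^2\phi(\dot z,\dot z)+sD^2W\big((\dot z,\dot{\mathbf a}),(\dot z,\dot{\mathbf a})\big)+2\dot s\ip{D_zW}{\dot z}+R,
\end{split}
\end{equation}
where $\dot z=\dot Y-\dot sa-s\dot a$ and
\[
R=2\dot t\ip N{\dot y-\dot x}+\frac{\tau\mu}r\big(|\dot y-\dot x|^2-\dot r^2\big)+v\tau\Psi''\dot r^2+2(1-2t)\mu\dot t\dot r-2v\Psi\dot t^2.
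\]
\end{lemma}

\begin{proof}
Criticality in $a_i$ means $D_{a_i}W=N$. Hence $\dot\cD_j=-\ip N{\dot Y}-v\dot s$. Varying $x$ and $y$ shows that $N_x$ and $N_y$ are normals. They point outward because they are close to $D\phi(z)$. Varying $t$ gives $r\ip Ne=-v(1-2t)\Psi$.

Using $\ddot z=\ddot Y-\ddot sa-2\dot s\dot a$, we find
\[
0\le-\ddot\cD_j=D^2\phi(\dot z,\dot z)+sD^2W+2\dot s\ip{D_zW}{\dot z}+\ip N{\ddot Y}+v\ddot s.
\]
Now $\ddot Y=(1-t)\ddot x+t\ddot y+2\dot t(\dot y-\dot x)$ and $\ddot r=\ip e{\ddot y-\ddot x}+(|\dot y-\dot x|^2-\dot r^2)/r$. So the last two terms equal $(1-t)\ip{N_x}{\ddot x}+t\ip{N_y}{\ddot y}+R$. The Gauss formula gives \eqref{master}.
\end{proof}

Let $\Pi$ be the plane spanned by $N$ and $e$, and let $E\in\Pi$ be the unit vector orthogonal to $N$ with $e=E+O(\theta)$. Let $O_x,O_y$ be the rotations which fix $\Pi^\perp$ and take $N/|N|$ to $\nu(x)$, $\nu(y)$. We have $\ip eE=1+O(\theta^2)$ and $|N_x|,|N_y|=|N|(1+O(\theta^2))$. So these rotations have opposite senses and angles $t\bar\mu(1+O(\theta^2))$ and $(1-t)\bar\mu(1+O(\theta^2))$. For $E_x=O_xE$ and $E_y=O_yE$ this yields
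\begin{equation}\label{angles}
\begin{split}
E_y-E_x&=-\bar\mu N/|N|+O(\theta^2),\\
(1-t)E_x+tE_y&=(1-\tfrac12\tau\bar\mu^2)E+O(\tau\theta^3).
\end{split}
\end{equation}
Let $O_z$ be a rotation taking $N/|N|$ to $\nu(\hat z)$, with $|O_z-I|\le C\ve s$. Define quadratic forms on $N^\perp$ by
\begin{gather*}
\cA(\zeta)=(D^2\phi+sD_z^2W)(O_z\zeta,O_z\zeta),\qquad\cA_i(\zeta)=D^2\phi_i(O_z\zeta,O_z\zeta),\\
Q(\zeta)=\cA(\zeta)-(1-t)|N_x|h_x(O_x\zeta,O_x\zeta)-t|N_y|h_y(O_y\zeta,O_y\zeta)+\ve s|\zeta|^2,
\end{gather*}
where the Hessians are evaluated at $z$.

\begin{lemma}\label{Q}
The form $Q$ is nonnegative, and
\begin{gather}
Q(\zeta)\ge\tfrac12s\rho_i^{-1/4}\big(\cA(\zeta)-\cA_i(\zeta)\big)^2\qquad(|\zeta|=1,\ 1\le i\le j),\label{Qi}\\
Q(E)\ge c\Lambda\omega,\qquad\cA(E)\ge2vK(1-\psi(\theta))-C\Lambda\theta.\label{QE}
\end{gather}
\end{lemma}

\begin{proof}
Let $\zeta=\zeta_1E+\xi$ be a unit vector, with $\xi\in\Pi^\perp$. Take
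\[
\dot x=O_x\zeta,\qquad\dot y=O_y\zeta,\qquad\dot t=(\tfrac12+\ve)\tau\bar\mu^2\zeta_1/r.
\]
By \eqref{angles}, $\dot r=O(\theta^2)\zeta_1$, $\dot s=O(\tau\theta^3)\zeta_1$, and
\[
\dot Y=\zeta+\ve\tau\bar\mu^2\zeta_1E+O(\tau\theta^3)\zeta_1.
\]
The first two terms of $R$ equal $\tau\mu\bar\mu^2\zeta_1^2/r$ times $-(1+2\ve)+O(\theta)$ and $1+O(\theta)$ respectively. The other terms are $O(\tau\Lambda\theta^4)\zeta_1^2$. Since $\tau\mu\bar\mu^2/r\asymp s\Lambda^2$, we get $R\le-c\ve s\Lambda^2\zeta_1^2$.

Define $\dot a_0$ by $s\dot a_0=\dot Y-\dot sa-O_z\zeta$. Then $|\dot a_0|\le C\ve(\Lambda|\zeta_1|+1)$. Provided $|\dot z|\le2$, we obtain
\begin{equation}\label{errors}
\begin{split}
\frac sb|\dot a_0|^2+2\dot s\ip{D_zW}{\dot z}+R
&\le\Big(\frac{C\ve^2}b+o(1)\Big)s(\Lambda^2\zeta_1^2+1)-c\ve s\Lambda^2\zeta_1^2\\
&\le\ve s,
\end{split}
\end{equation}
once $\ve/b$ is small. This fixes $\ve$. If the other $\dot a_i$ vanish, then $\dot z=O_z\zeta$, and \eqref{master} gives $Q(\zeta)\ge0$.

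To prove \eqref{Qi}, take in addition $\dot a_i=\lambda O_z\zeta$ with $\lambda=\frac12\rho_i^{-1/4}(\cA-\cA_i)(\zeta)$. Then $\dot z=(1-s\lambda)O_z\zeta$. Since $s\le\rho_i^5$, we have $s\lambda=o(1)$ and $Cs\Lambda\le\rho_i^{1/4}$. Now \eqref{master} and \eqref{errors} give
\[
Q(\zeta)\ge2s\lambda(\cA-\cA_i)(\zeta)-s\lambda^2(\rho_i^{1/4}+Cs\Lambda),
\]
which implies \eqref{Qi}.

Next take $\dot x=-E_x$, $\dot y=-E_y$, $\dot t=2/r$ and $\dot{\mathbf a}=0$. Then $\dot s=O(\theta)$ and $\dot z=O_zE+O(\theta)$. By \eqref{angles} and \eqref{Psi},
\[
R=4\mu/r-8v\Psi/r^2+O(\Lambda\theta)=-4vK\omega+O(\Lambda\theta).
\]
Hence $Q(E)\ge4vK\omega-C\Lambda\theta\ge c\Lambda\omega$.

Finally take $\dot x=\dot y=0$, $\dot t=1/r$ and $\dot{\mathbf a}=0$. Again $\dot s=O(\theta)$ and $\dot z=O_zE+O(\theta)$, while $R=-2vK(1-\psi(\theta))$. This gives the bound for $\cA(E)$.
\end{proof}

We now use the equation. From here on $L$, $\cT$, $\kappa_i$ and $S$ are evaluated at $\hat z$, and $T_{\hat z}M$ is identified with $N^\perp$ by $O_z$. Subscripts $x,y,z$ on $\nu$, $G$ and $q$ indicate values at the points $x,y,\hat z$ of $M$. Put
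\[
\lambda_0=\frac{|D\phi(z)|}{\phi(z)},\quad t_x=\frac{(1-t)|N_x|}{\lambda_0},\quad t_y=\frac{t|N_y|}{\lambda_0},\quad\cE=1-\frac{t_xG_x+t_yG_y}{G_z}.
\]

\begin{lemma}\label{equation}
We have
\begin{equation}\label{LQ}
L\cdot Q+\tfrac12\ve s\cT\le\lambda_0d\,\cE+C\theta.
\end{equation}
In Case I, $\cE\le o(\omega)\cT$. In Case II,
\begin{equation}\label{E}
\cE\le o(\omega)+C\tau\mu^2/q_z.
\end{equation}
\end{lemma}

\begin{proof}
Keep $L$ and the plane $T_{\hat z}M$ fixed. For $|X|\le2\rho_i$, the tangent plane of the level set of $\phi$ through $z-X$ makes an angle $O(\Lambda\rho_i)$ with this plane. So \eqref{conc} and \eqref{gauge} give $L\cdot D^2\phi(z-X)\ge-C\Lambda^2\rho_i\cT$. The kernel $\rho_i^{-1/2}\chi_{i-1}-\ip{a_i}{D\chi_i}$ has integral $\rho_i^{-1/2}$. It is nonnegative, because $|a_i||D\chi_i|\le C\rho_i^{-1/3}\chi_{i-1}$. Therefore
\[
L\cdot D_z^2V_i\le C\Lambda^2\rho_i^{1/2}\cT+\rho_i^{-1/2}\lambda_0d.
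\]
Summing over $i$ and using \eqref{small}, we get $sL\cdot D_z^2W\le(-2\ve+o(1))s\cT+C\theta$. Inequality \eqref{LQ} follows by applying \eqref{conc} to the remaining terms of $Q$.

Note that $t_x=(1-t)(1+O(\theta))$ and $t_y=t(1+O(\theta))$. Moreover
\begin{equation}\label{bary}
t_x\nu_x+t_y\nu_y=N/\lambda_0=\nu_z+O(s),\qquad\hat z=Y+O(s).
\end{equation}
Let $Z_x=(x,\nu_x)$, $Z_y=(y,\nu_y)$ and $Z=(\hat z,\nu_z)$. Since $r=o(\mu)$ and $s=o(\tau\mu^2)$,
\[
|Z_x-Z|\le Ct\mu,\qquad|Z_y-Z|\le C(1-t)\mu.
\]
In Case I it follows that $|G_x-G_z|+|G_y-G_z|\le C(\theta^{1/k}+\omega_0(\theta))=o(\omega)$. As $\cT\ge c/G_z\ge c$, this gives $\cE\le o(\omega)\cT$.

For \eqref{E}, take the inner product of the first identity in \eqref{bary} with $\nu_z$. We get $|t_x+t_y-1|\le C\tau\mu^2$, and then, by \eqref{bary} again,
\[
|t_x(Z_x-Z)+t_y(Z_y-Z)|+t_x|Z_x-Z|^2+t_y|Z_y-Z|^2\le C\tau\mu^2.
\]
Extend $q$ to a nonnegative function on $\mathbb R^{2n+2}$ with comparable $C^{1,1}$ norm. Then $|Dq|^2\le Cq$, so $\sqrt q$ is Lipschitz. The elementary inequality
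\[
\sigma^{m/d}\ge1+\tfrac md(\sigma-1)-C(\sqrt\sigma-1)^2\qquad(\sigma\ge0)
\]
now gives
\[
\Big(\frac{q_x}{q_z}\Big)^{m/d}\ge1+\frac md\,\frac{\ip{Dq(Z)}{Z_x-Z}}{q_z}-\frac{C|Z_x-Z|^2}{q_z},
\]
and likewise at $y$. Since $q_z\le C$, we obtain
\[
t_x(q_x/q_z)^{m/d}+t_y(q_y/q_z)^{m/d}\ge1-C\tau\mu^2/q_z.
\]
The values of $e^{w/d}$ at the three points have ratios $1+o(\omega)$. This proves \eqref{E}.
\end{proof}

To exploit \eqref{Qi} we need an upper bound for the mollified Hessian. It comes from the maximality of $\cD_j$.

\begin{lemma}\label{moll}
For $1\le i\le j$ and $|\zeta|=1$,
\[
\cA_i(\zeta)\le2vK(1-\psi(\rho_i^2))+C\Lambda^2\rho_i.
\]
\end{lemma}

\begin{proof}
Let $\ell=\rho_i^2$ and $|X-z|\le\rho_i$. Put $X_\pm=X\pm\ell O_z\zeta$ and $\phi_\pm=\phi(X_\pm)$. Then $\phi_\pm=1+O(\rho_i)$. Also $\phi_+-\phi_-=O(\Lambda\rho_i\ell)$, because $O_z\zeta\perp D\phi(z)$. We evaluate $\cD_j$ with the same $\mathbf a$ at
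\[
\tilde x=X_-/\phi_-,\qquad\tilde y=X_+/\phi_+,\qquad\tilde t=\phi_+/(\phi_++\phi_-).
\]
Here $\tilde Y=2X/(\phi_++\phi_-)$ and $\tilde r=2\ell(1+O(\Lambda\rho_i))<\theta_0/\Lambda$. Hence
\[
\tilde s\le\tfrac14\Psi(\tilde r)\le K\ell^2(1-\psi(\ell)+C\Lambda\rho_i).
\]
Both $\tilde Y$ and $\tilde z$ lie within $C\rho_i$ of $z$, where $D\phi=N+O(\Lambda\rho_i)$. So $\cD_j\le\delta_j$ gives
\[
1-\phi(\tilde Y)\le64\rho_i^6+\tilde s(v+C\Lambda\rho_i).
\]
Multiplying by $(\phi_++\phi_-)/\ell^2$, we find
\[
\frac{\phi(X_+)+\phi(X_-)-2\phi(X)}{\ell^2}\le2vK(1-\psi(\ell))+C\Lambda^2\rho_i.
\]
Average this against $\chi_i(z-X)$. The left side becomes a second difference quotient of $\phi_i$, which differs from $\cA_i(\zeta)$ by at most $\ell\sup|D^3\phi_i|\le C\Lambda\rho_i$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{pconvex}]
We treat the three cases in turn.

\medskip\noindent{\bf Case I.}
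Lemmas \ref{alg} and \ref{Q} give $L\cdot Q\ge c\Lambda\omega\cT$, while Lemma \ref{equation} gives $L\cdot Q\le o(\omega)\cT$. This is a contradiction.

\medskip\noindent{\bf Case II.}
Put $\gamma=S/\Lambda\le p$. By \eqref{algII} and Lemma \ref{Q},
\begin{equation}\label{gain}
L\cdot Q\ge Q(E)/S\ge c\omega/\gamma\ge c\omega.
\end{equation}
Since $\cE\le1$, \eqref{LQ} gives $L\cdot Q\le C$. Hence $\gamma\ge c\theta^\alpha$.

Next insert \eqref{E} into \eqref{LQ}, and absorb the terms $o(\omega)$ by \eqref{gain}. We have $\tau\mu^2\le C\Lambda s$ and $1/q_z\le CF^{-1/m}\le C\cT S^{-\beta}$. Therefore
\[
L\cdot Q+\ve s\cT\le C\Lambda^{1-\beta}\gamma^{-\beta}s\cT.
\]
Let $e_l$ be the principal direction of $\kappa_l$. Since $1-1/\beta\ge1/(n-1)$, $\beta<n$ and $L^{ll}\ge c\cT$, we conclude that
\begin{equation}\label{upper}
\gamma\le\Lambda^{-1/n},\qquad Q(e_l)\le\gamma^{-n}s.
\end{equation}
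The two bounds for $\gamma$ and Lemma \ref{max} yield
\[
\rho_j\le c\rho_j^{3/4}\le c\theta^{1/4}\le\gamma^{25n}\le\Lambda^{-25}<\rho_0.
\]
So $j\ge1$, and there is $i\in\{1,\dots,j\}$ with $\rho_i\le\gamma^{25n}<2\rho_i$. For this $i$ we have $\theta\le C\rho_i^4\le\rho_i^2/2$ and $\theta+\Lambda\rho_i\le\gamma$. Also
\[
\psi(\rho_i^2)-\psi(\theta)\ge c\rho_i^{2\alpha}\ge c\gamma^{1/2}.
\]
By \eqref{gauge} and \eqref{small}, $\cA=\lambda_0h_{\hat z}+O(\theta)$. Thus $\kappa_l\ge\kappa_1-\Lambda\gamma$ and \eqref{QE} give
\[
\cA(e_l)\ge2vK(1-\psi(\theta))-C\Lambda\gamma.
\]
With Lemma \ref{moll} we obtain
\[
\cA(e_l)-\cA_i(e_l)\ge c\Lambda\gamma^{1/2}-C\Lambda\gamma\ge\gamma^{1/2}.
\]
Now \eqref{Qi} gives $Q(e_l)\ge\frac12\gamma^{1-6n}s$. This contradicts \eqref{upper}, since $\gamma\to0$.

\medskip\noindent{\bf Case III.}
We drop the variables $\mathbf a$, so that $z=Y$, and use the weight $W=e^{-B|z|^2}$ with $B$ large and fixed. Constants may now depend on $B$, except those denoted by $C_0$. As in the first two paragraphs of the proof of Lemma \ref{max}, the function $1-\phi(z)-sW(z)$ has a positive interior maximum, at which $\phi(z)=1+O(s)$. Lemma \ref{var} and \eqref{angles} hold with $v=W(z)$. The proof of \eqref{E} gives
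\[
\cE\le o(\omega)+C_0\tau\mu^2/q_z,
\]
because in that proof $B$ enters only through terms of lower order as $\Lambda\to\infty$.

For $\zeta=\zeta_1E+\xi\in N^\perp$ put $\lambda=2B\ip z\xi$ and $|\zeta|_*^2=\Lambda^2\zeta_1^2+|\xi|^2$. Take
\[
\dot x=O_x\zeta-\lambda trE_x,\qquad\dot y=O_y\zeta+\lambda(1-t)rE_y,\qquad\dot t=\tau\bar\mu^2\zeta_1/r.
\]
By \eqref{angles},
\begin{gather*}
\dot y-\dot x=-\zeta_1\bar\mu N/|N|+\lambda re+O(\theta r|\zeta|_*),\qquad\dot r=\lambda r+O(\theta r|\zeta|_*),\\
\dot s=2\lambda s+o(s|\zeta|_*),\qquad\dot z=\zeta+O(\theta|\zeta|)=\xi+o(|\zeta|_*).
\end{gather*}
Up to errors $o(s|\zeta|_*^2)$, the last three terms of \eqref{master} are therefore
\[
vs(\lambda^2-2B|\xi|^2),\qquad-4vs\lambda^2,\qquad2vs\lambda^2-\tau\mu\bar\mu^2\zeta_1^2/r.
\]
Since $\tau\mu\bar\mu^2/r\asymp s\Lambda^2$, their sum, errors included, is at most $-Bvs|\zeta|^2$. Hence the quadratic form
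\[
\tilde Q(\zeta)=D^2\phi(\dot z,\dot z)-(1-t)|N_x|h_x(\dot x,\dot x)-t|N_y|h_y(\dot y,\dot y)-Bvs|\zeta|^2
\]
is nonnegative. The last two variations in the proof of Lemma \ref{Q} apply unchanged. They give $\tilde Q(E)\ge c\Lambda\omega$ and $\lambda_0\kappa_1\ge vK$.

By \eqref{gauge}, we may replace $\dot z$ in $\tilde Q$ by its projection $J\zeta$ to $T_{\hat z}M$ along $z$. The linear maps sending $\zeta$ to $\dot x$, $\dot y$ and $J\zeta$ are within $O(\theta)$ of isometries. So transporting $h_x$ and $h_y$ to $T_{\hat z}M$ by these maps changes their determinants by factors $1+O(\theta)$. Contract $\tilde Q\circ J^{-1}$ with $L=h_{\hat z}^{-1}\ge\Lambda^{-1}I$ and use \eqref{conc}. We get
\[
c\omega+\tfrac12Bvs\cT\le o(\omega)+C_0\tau\mu^2/q_z.
\]
But $\cT\ge\kappa_1/f\ge vK/(C_0q_z)$ and $v^2Ks=(\frac14+o(1))\tau\mu^2$. It follows that $B\le C_0$, which is false for large $B$.
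\end{proof}

\section{Proof of Theorem \ref{sharp}}
In both examples, $f$ is the function $\sigma_k(\lambda(\eta))$ of the hypersurface, extended to be constant on rays near $M$. A fixed radial cutoff makes it equal to $1$ near the origin and near infinity. It suffices to find, for each $R>1$, a solution with $\max\kappa_1\ge R$ and with norms bounded independently of $R$.

\begin{proof}[Proof of (a)]
We use a thin layer, with a scaling suggested by Wang's example \cite{Wang}. Fix a smooth closed convex hypersurface $\{\bar\phi=1\}$ such that $\bar\phi=(X_1^2+X_{n+1}^2)^{1/2}$ near the positive $X_{n+1}$-axis. Let $\bar f$ be its right hand side, which vanishes near the point $(0,\dots,0,1)$.

Use coordinates $x=(x_1,x')$ on $\{X_{n+1}=1\}$. Choose $\chi\in C_c^\infty(\mathbb R)$ with $\chi''\ge-1/4$ and $\chi''(0)=R$. Choose a cutoff $0\le\xi(x')\le1$ with small support and $\xi(0)=1$. Let $P$ be the $1$-homogeneous extension of $\delta^2\chi(x_1/\delta)\xi(x')$, set equal to zero for $X_{n+1}\le0$. Put
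\[
\phi=\bar\phi+B\delta^2|X|+P.
\]
In a fixed neighborhood of $x=0$ containing the support of $P$, we have for small $\delta$ and $i,j\ge2$
\[
\phi_{11}\ge\tfrac12,\qquad\phi_{1i}=\delta\chi'\xi_i+B\delta^2|X|_{1i},\qquad\phi_{ij}=\delta^2(B|X|_{ij}+\chi\xi_{ij}).
\]
So $M=\{\phi=1\}$ has positive principal curvatures if $B=B(R)$ is large and $\delta$ is small.

In this neighborhood, the Hessian in $x$ is the rank one matrix $(\phi_{1i}\phi_{1j}/\phi_{11})_{1\le i,j\le n}$ plus $\delta^2$ times a smooth function of $(x,x_1/\delta,\delta)$. The polynomial $\det\eta$ vanishes when $h$ has rank one. By \eqref{gauge}, on the ray through $(x,1)$ we therefore have $f=\delta^2\mathcal G(x,x_1/\delta,\delta)$, where $\|\mathcal G\|_{C^2}\le C_R$. Away from the support of $P$, $f-\bar f=O_R(\delta^2)$ in $C^2$. Hence
\[
\|f-\bar f\|_{C^1}\le C_R\delta,\qquad\|f-\bar f\|_{C^2}\le C_R.
\]
It follows that $\|Df-D\bar f\|_{C^\omega}\le C_R\delta/\omega(\delta)$, which tends to $0$ with $\delta$. Also $\phi\to\bar\phi$ in $C^1$, and $\kappa_1\to R+1$ at the point of $M$ on the positive $X_{n+1}$-axis.
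\end{proof}

\begin{proof}[Proof of (b)]
Mollifying in the variable $\log r$ replaces $\omega$ by a comparable smooth modulus with $|r\omega'|+|r^2\omega''|\le C\omega$. The set $\{A\in\Gamma:F(A)=F(I)\}$ is connected and unbounded. Choose a smooth path $A(\sigma)$ in it, equal to $I$ for $\sigma\le0$ and to a fixed matrix with an eigenvalue at least $R$ for $\sigma\ge1$. Put
\[
\sigma(r)=\delta\int_r^\delta\omega(r')\frac{dr'}{r'},\qquad P(x)=\tfrac12\ip{(A(\sigma(|x|))-I)x}{x}.
\]
Since $\omega$ is not Dini, $P$ is a quadratic polynomial near $0$. It vanishes for $|x|\ge\delta$. Replace the unit sphere near its north pole by the graph of $\sqrt{1-|x|^2}-P(x)$.

For $|x|\le\delta$ we have $|DP|\le C_R|x|$, $|x|^2\le C\delta\omega(|x|)$, and
\[
|D^2P-A(\sigma(|x|))+I|+|x||D^3P|\le C_R\delta\,\omega(|x|).
\]
So for small $\delta$ the new hypersurface is star-shaped and admissible, and $\kappa_1\ge R$ at the pole. Moreover $|f-F(I)|+|x||Df|\le C_R\delta\omega(|x|)$. Since $\omega$ is concave, this implies $\|f-F(I)\|_{C^\omega}\le C_R\delta$. It remains to take $\delta$ small.
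\end{proof}

\section{Proof of Theorem \ref{exist}}
\begin{proof}
For $0<\ve<1$ put $f_\ve=(1-\ve)f+\ve c_k|X|^{-k}$. This function is positive and satisfies \eqref{barrier}. Theorem \ref{known} gives a solution $M_\ve$ in $\{r_1\le|X|\le r_2\}$.

The functions $f_\ve^{1/k}$ are uniformly Lipschitz there, being $\ell^k$ norms of uniformly Lipschitz pairs. In the proof of the gradient estimate \cite[Lemma 4.1]{CJ}, the constant depends on the right hand side only through $\|f_\ve^{1/k}\|_{C^1}$. Hence $\|M_\ve\|_{C^1}\le C$.

Apply Theorem \ref{main} with $w=0$ and with $q$ equal to $f_\ve$ times a fixed cutoff. The curvatures of $M_\ve$ are bounded independently of $\ve$. A subsequence therefore converges in $C^1$ to a $C^{1,1}$ radial graph. The limit is an admissible viscosity solution of \eqref{eq}. So $\lambda(\eta)\in\overline\Gamma_k$ and \eqref{eq} hold wherever it is twice differentiable, hence almost everywhere.
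\end{proof}

\end{document}
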